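\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\mfS}{{\mathfrak S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}

\begin{document}

\title[Pattern bounds from Verma modules]{Pattern bounds for
Kazhdan-Lusztig polynomials from Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billey and Braden bounded the values $P_{x,w}(1)$ of the Kazhdan-Lusztig
polynomials of a Weyl group from below, in terms of patterns in an
arbitrary parabolic subgroup. Their proof rests on a decomposition theorem
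for hyperbolic localization. We give a short proof which instead counts
composition factors of a Verma module. Tensoring with a space of
monomials turns modules for a Levi subalgebra, standard or not, into
modules for the whole Lie algebra, and takes Verma characters to Verma
characters. The bound then follows from the Kazhdan-Lusztig multiplicity
formula, because multiplicities are nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

Singularities of Schubert varieties are often governed by patterns. The
basic example is the theorem of Lakshmibai and Sandhya \cite{LS} that the
Schubert variety of a permutation is smooth exactly when the permutation
avoids $3412$ and $4231$. Billey and Braden \cite{BiB} explained why a
singular pattern forces a singularity, by an inequality valid in the Weyl
group $W$ of any complex semisimple group $G$. To each parabolic subgroup
$W'\subset W$, standard or not, they attach a pattern map
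$\phi\colon W\to W'$. They then bound the value $P_{x,w}(1)$ of a
Kazhdan-Lusztig polynomial from below by a sum involving the
Kazhdan-Lusztig polynomials $P'$ of $W'$. We restate their bound as
Theorem~\ref{main}. It has the following consequence.

\begin{thm}[\cite{BiB}]\label{patterns}
If $W'$ is parabolic and $w\in W$, then
$P_{1,w}(1)\ge P'_{1,\phi(w)}(1)$.
\end{thm}

The proof in \cite{BiB} identifies $\phi$ with a map on the fixed locus of
a $\C^*$-action on the flag variety. It then applies three facts about
intersection cohomology sheaves: Braden's decomposition theorem for
hyperbolic localization \cite{Br}, the invariance of local Euler
characteristics under that functor, and purity of stalks.

In this paper we prove Theorem~\ref{main} in full with none of these. Let
$\fg$ be the Lie algebra of $G$ and $\fg'$ the Levi subalgebra with Weyl
group $W'$. The character of a Verma module for $\fg$ is the character of
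a Verma module for $\fg'$ times a fixed series $\kappa$. We show that
$\kappa$ times the character of a simple highest weight $\fg'$-module is
the character of a $\fg$-module, by writing that module down. The bound
is read off from its composition multiplicities.

The one deep result we use is the Kazhdan-Lusztig multiplicity formula for
regular integral weights, proved in 1981 \cite{BB,BryK}. It takes the
place of the intersection cohomology description of $P_{x,w}$ in
\cite{BiB}. It concerns one Lie algebra at a time and makes no comparison
between $W$ and $W'$. Some such input is to be expected, since the case
$|W'|=2$ of the bound already implies that $P_{x,w}(1)\ge1$ for $x\le w$.
The comparison itself takes one computation with vector fields and one
geometric series.

When $W'$ is standard, ordinary parabolic induction supplies the modules we
need. Mazorchuk and Srivastava \cite{MS} use it to explain a positivity
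theorem of Grojnowski and Haiman \cite{GH}, which Xie and Zhou \cite{XZ}
have extended to all Coxeter groups. This is the closest precedent for
our argument. It concerns standard subgroups, which in $\mfS_n$ see only
patterns formed by consecutive values. For general $W'$, Billey and
Braden report that Dyer \cite{Dy} obtained an equivalent inequality from
his theory of abstract highest weight categories; we know that preprint
only through their account.

Our substitute for induction is borrowed. It is the finite-dimensional
form of the Wakimoto construction of Feigin and Frenkel \cite{FF},
\cite[\S\S1, 6]{F}; see also \cite{KS}. Modules with the same characters
can be obtained by applying Arkhipov's twisting functors to generalized
Verma modules \cite{AL,Mu}. The last step of the proof, from a positive
expansion to the inequality, is that of \cite{BiB}. What is new here, as
far as we know, is the use of these modules to obtain the pattern bound.
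We do not treat the coefficientwise refinement in special cases
\cite[Theorem~5]{BiB}, nor noncrystallographic groups.

The paper is arranged as follows. In \S\ref{s:patterns} we recall the
pattern map. In \S\ref{s:main} we state the bound and deduce
Theorem~\ref{patterns}. The proof of the bound is in \S\ref{s:modules}.

\section{Patterns}\label{s:patterns}

\subsection{Parabolic subgroups}\label{s:parabolic}

Fix a Cartan subalgebra $\fh\subset\fg$, with roots $\Phi$ and positive
roots $\Pi$. Write $\alpha_r\in\Pi$ for the root of a reflection $r$, and
$\le$ for the Bruhat order on $W$.

A subgroup $W'\subset W$ is \emph{parabolic} if it is conjugate to a
\emph{standard} one, that is, to the subgroup $W_I$ generated by a set $I$
of simple reflections. In that case there is an $H\in\fh$, on which all
roots are real, such that $W'$ is the Weyl group of
\[\Phi'=\{\alpha\in\Phi\mid\alpha(H)=0\}.\]
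Indeed, for $W_I$ let the simple root $\alpha_s$ take the value $0$ on $H$
if $s\in I$ and $1$ otherwise \cite[\S1.10]{H1}, and in general conjugate.

The positive system $\Pi'=\Pi\cap\Phi'$ determines the simple reflections
of $W'$, its Bruhat order $\le'$, and its Kazhdan-Lusztig polynomials
$P'_{u,v}$. As usual $P_{w,w}=1$, and $P_{x,w}=0$ unless $x\le w$; the
same holds for $P'$ and $\le'$.

\subsection{The pattern map}\label{s:map}

For $x\in W$ the set $x\Pi\cap\Phi'$ is a positive system in $\Phi'$. So
there is a unique $\phi(x)\in W'$ with
\begin{equation}\label{phi}
\phi(x)\Pi'=x\Pi\cap\Phi'.
\end{equation}
This is the \emph{pattern map} as constructed in \cite[\S2.4]{BiB}. If
$W=\mfS_n$ and $W'$ permutes a set of values, then $\phi(x)$ records the
order in which those values occur in $x$.

Since $W'$ preserves $\Phi'$, we have $\phi(ux)=u\phi(x)$ for $u\in W'$.
Hence $\phi$ maps each coset $W'x$ bijectively onto $W'$, and we can order
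the coset by
\[y\le_x z\iff\phi(y)\le'\phi(z).\]
For a reflection $r\in W'$, both $y<ry$ and $\phi(y)<'r\phi(y)$ are
equivalent to $\alpha_r\in y\Pi$. Thus $y\le_x z$ implies $y\le z$. This
implication and equivariance are the two properties by which $\phi$ is
characterized in \cite{BiB}.

\section{The main result}\label{s:main}

For $x,w\in W$, let $M(x,w;W')$ consist of the elements of
$\{y\in W'x\mid y\le w\}$ that are maximal for $\le_x$.

\begin{thm}[{\cite[Theorem 4]{BiB}}]\label{main}
For every parabolic subgroup $W'\subset W$ and all $x,w\in W$,
\[P_{x,w}(1)\ge\sum_{y\in M(x,w;W')}P_{y,w}(1)\,P'_{\phi(x),\phi(y)}(1).\]
\end{thm}

\begin{rmk}
The bound fails for general reflection subgroups. In type B${}_2$, with
simple reflections $s$ and $t$, take $W'=\langle s,tst\rangle$, $x=1$ and
$w=tst$. The maximal elements are $s$ and $tst$, and the bound would read
$1\ge2$.
\end{rmk}

\subsection{Special cases}

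\noindent\textbf{(a)} Let $x<rx\le w$ with $r$ a reflection, and take
$W'=\{1,r\}$. Then $M(x,w;W')=\{rx\}$, so $P_{x,w}(1)\ge P_{rx,w}(1)$.
Following a chain from $x$ to $y$, we recover the value at $q=1$ of
Irving's monotonicity theorem \cite{I}: if $x\le y\le w$, then
$P_{x,w}(1)\ge P_{y,w}(1)$.

\medskip
\noindent\textbf{(b)} Given any $W'$ and $w$, choose $d\in W'w$ with
$\phi(d)=1$. By the last paragraph of \S\ref{s:map}, $d\le w$ and
$w\in M(d,w;W')$. All terms in the bound are nonnegative, so with (a) we
get
\[P_{1,w}(1)\ge P_{d,w}(1)\ge P'_{1,\phi(w)}(1).\]
This is Theorem~\ref{patterns}.

\section{Highest weight modules}\label{s:modules}

With $H$ as in \S\ref{s:parabolic}, put
$\Psi=\{\beta\in\Phi\mid\beta(H)>0\}$. The signs of the eigenvalues of $H$
give a decomposition
\[\fg=\fu^-\oplus\fg'\oplus\fu.\]
Here $\fg'\supset\fh$ is reductive with roots $\Phi'$, and $\fu$ has roots
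$\Psi$. The set $\Psi$ may contain both positive and negative roots. It
contains exactly one of $\pm\alpha$ for each $\alpha\in\Pi\setminus\Pi'$.

\subsection{Verma modules}

Let $\rho$ and $\rho'$ be the half sums of $\Pi$ and $\Pi'$. For
$\lambda\in\fh^*$, let $\Delta(\lambda)$ be the Verma module for
$(\fg,\Pi)$ of highest weight $\lambda-\rho$, and $L(\lambda)$ its simple
quotient. Define $\Delta'(\lambda)$ and $L'(\lambda)$ in the same way for
$(\fg',\Pi')$, with highest weight $\lambda-\rho'$. The
Poincar\'e-Birkhoff-Witt theorem gives
\begin{equation}\label{kappa}
\ch\Delta(\lambda)=\kappa\,\ch\Delta'(\lambda),\qquad
\kappa=e^{\rho'-\rho}\prod_{\alpha\in\Pi\setminus\Pi'}
(1+e^{-\alpha}+e^{-2\alpha}+\dotsb).
\end{equation}

Call an $\fh$-module \emph{bounded above} if it is the direct sum of
finite-dimensional weight spaces, with weights in finitely many cones
$\mu-\Z_{\ge0}\Pi$. Tensor products of such modules are bounded above, and
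their characters multiply. If a $\fg$-module $N$ is bounded above, then
\begin{equation}\label{mult}
\ch N=\sum_{\mu\in\fh^*}[N:L(\mu)]\,\ch L(\mu)
\end{equation}
for unique integers $[N:L(\mu)]\ge0$. This is elementary: one peels off
simple subquotients, starting from vectors of maximal weight
\cite[\S\S9.6--9.7]{K}.

\begin{thm}[Kazhdan-Lusztig formula \cite{KL,BB,BryK}]\label{KL}
Suppose $\langle\lambda,\alpha^\vee\rangle$ is a positive integer for
every $\alpha\in\Pi$. Then for $x\in W$,
\[\ch\Delta(x\lambda)=\sum_{w\in W}P_{x,w}(1)\,\ch L(w\lambda).\]
The same holds for $\fg'$, with $\Pi',W',\Delta',L',P'$ in place of
$\Pi,W,\Delta,L,P$.
\end{thm}

See \cite[Chapters 7, 8]{H2}. The formula is often stated for
$\lambda=\rho$, and the translation principle gives the other $\lambda$.
The center of $\fg'$ acts by the same scalars on all the modules in the
formula, so it plays no role. The indexing agrees with
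\cite[Conjecture 1.5]{KL} because conjugation by the longest element
preserves Kazhdan-Lusztig polynomials.

\subsection{Differential operators on the big cell}

Let $\cD$ be the Weyl algebra with generators $z_\beta$ and
$\partial_\beta=\partial/\partial z_\beta$ for $\beta\in\Psi$, and let
$\cU(\fg')$ be the enveloping algebra of $\fg'$. The following lemma is
classical (compare \cite{F,KS}); we include its proof.

\begin{lem}\label{operators}
There is a Lie algebra homomorphism $\fg\to\cD\otimes\cU(\fg')$ under
which
\[h\mapsto\sum_{\beta\in\Psi}\beta(h)z_\beta\partial_\beta\otimes1
+1\otimes h\qquad\text{for all }h\in\fh.\]
\end{lem}

\begin{proof}
Let $U^-,G',U\subset G$ be the connected subgroups with Lie algebras
$\fu^-,\fg',\fu$. The parabolic subgroups $G'U$ and $G'U^-$ are opposite,
so $(n,g)\mapsto ngU$ identifies $U^-\times G'$ with an open subset
$Y\subset G/U$ \cite[14.21]{Bo}. Choose root vectors $e_{-\beta}$ and give
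the affine space $U^-$ the coordinates
$n=\exp(\sum_{\beta\in\Psi}z_\beta e_{-\beta})$.

The left action of $G$ on $G/U$ gives a Lie algebra homomorphism $\theta$
from $\fg$ to the regular vector fields on $Y$:
\[(\theta(\xi)f)(y)=\frac{d}{dt}\Big|_{t=0}f(\exp(-t\xi)y).\]
Define $\theta'$ on $\fg'$ by the same formula, using the left action of
$G'$ on the second factor of $U^-\times G'$. If $\{\xi_i\}$ is a basis of
$\fg'$, the fields $\partial_\beta$ and $\theta'(\xi_i)$ form a basis of
the tangent space at every point of $Y$.

Since $G'$ normalizes $U$, it acts on $G/U$ on the right, preserving $Y$.
This action fixes the fields $\theta(\xi)$, $\partial_\beta$ and
$\theta'(\xi_i)$. The coefficients in
\[\theta(\xi)=\sum_\beta a_\beta\,\partial_\beta+\sum_i b_i\,\theta'(\xi_i)\]
are therefore constant along $G'$, so they are polynomials in the
$z_\beta$. Send $\xi$ to
$\sum a_\beta\partial_\beta\otimes1+\sum b_i\otimes\xi_i$. This preserves
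brackets: the $\theta'(\xi_i)$, like the $1\otimes\xi_i$, commute with all
$z_\beta$ and $\partial_\beta$ and satisfy the commutation relations of
$\fg'$.

Finally, let $h\in\fh$. Then $\exp(-th)$ sends $(n,g)$ to
\[\bigl(\exp(-th)\,n\exp(th),\ \exp(-th)g\bigr),\]
which multiplies $z_\beta$ by $e^{t\beta(h)}$. Hence
$\theta(h)=\sum\beta(h)z_\beta\partial_\beta+\theta'(h)$.
\end{proof}

\subsection{A substitute for induction}

By Lemma~\ref{operators}, the tensor product of \emph{any} $\cD$-module
with a $\fg'$-module is a $\fg$-module. We choose the $\cD$-module so that
all its weights point downward with respect to $\Pi$.

\begin{prop}\label{module}
For each $\lambda\in\fh^*$ there is a $\fg$-module $N(\lambda)$, bounded
above, with $\ch N(\lambda)=\kappa\,\ch L'(\lambda)$.
\end{prop}

\begin{proof}
Consider the $\cD$-module
\[F=\bigotimes_{\beta\in\Psi}F_\beta,\qquad
F_\beta=\begin{cases}
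\C[z_\beta]&\text{if }\beta\in-\Pi,\\
\C[z_\beta,z_\beta^{-1}]/\C[z_\beta]&\text{if }\beta\in\Pi.
\end{cases}\]
Let $h\in\fh$ act on $F_\beta$ by $\beta(h)z_\beta\partial_\beta$, so that
$z_\beta^k$ has weight $k\beta$. Write $\beta=\pm\alpha$ with
$\alpha\in\Pi$. The weights of $F_\beta$ are $0,-\alpha,-2\alpha,\dots$ in
the first case and $-\alpha,-2\alpha,\dots$ in the second. In both cases
\[e^{\beta/2}\ch F_\beta=e^{-\alpha/2}(1+e^{-\alpha}+e^{-2\alpha}+\dotsb).\]
As $\beta$ runs over $\Psi$, the root $\alpha$ runs once over
$\Pi\setminus\Pi'$. Taking the product gives $e^\delta\ch F=\kappa$, where
$\delta=\frac12\sum_{\beta\in\Psi}\beta$.

Half the trace of the adjoint action on $\fu$ defines a one-dimensional
$\fg'$-module $\C_\delta$ of weight $\delta$. Put
\[N(\lambda)=F\otimes\bigl(\C_\delta\otimes L'(\lambda)\bigr).\]
By Lemma~\ref{operators} this is a $\fg$-module, on which $\fh$ acts as on
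a tensor product. It is therefore bounded above, with character
$\kappa\,\ch L'(\lambda)$.
\end{proof}

\begin{ex}
Let $\fg=\mathfrak{sl}_3$, with simple roots $\alpha_1,\alpha_2$, and let
$W'=\{1,r\}$ be the nonstandard subgroup with $\alpha_r=\alpha_1+\alpha_2$.
We may take $\Psi=\{-\alpha_1,\alpha_2\}$, so $F$ has basis
$z_{-\alpha_1}^{i}z_{\alpha_2}^{-j}$ with $i\ge0$, $j\ge1$. The module
$L'(\rho)$ is two-dimensional, and
$\ch N(\rho)=\ch\Delta(\rho)-\ch\Delta(r\rho)$.
\end{ex}

\subsection{Proof of Theorem \ref{main}}

Fix $x,w\in W$, and let $d$ be the element of $W'x$ with $\phi(d)=1$. Then
$z=\phi(z)d$ for every $z\in W'x$. By \eqref{phi} we have
$\Pi'\subset d\Pi$, so $\langle d\rho,\alpha^\vee\rangle$ is a positive
integer for all $\alpha\in\Pi'$. Theorem~\ref{KL} for $\fg'$, with
$\lambda=d\rho$, gives
\[\ch\Delta'(z\rho)=\sum_{y\in W'x}P'_{\phi(z),\phi(y)}(1)\,\ch L'(y\rho)
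\qquad(z\in W'x).\]
Multiply by $\kappa$. By \eqref{kappa} and Proposition~\ref{module},
\[\ch\Delta(z\rho)=\sum_{y\in W'x}P'_{\phi(z),\phi(y)}(1)\,\ch N(y\rho).\]
Now compare the coefficients of $\ch L(w\rho)$, using Theorem~\ref{KL} for
$\fg$ on the left and \eqref{mult} on the right. With
$a_y=[N(y\rho):L(w\rho)]$, we obtain
\begin{equation}\label{expansion}
P_{z,w}(1)=\sum_{y\in W'x}a_y\,P'_{\phi(z),\phi(y)}(1)
\qquad(z\in W'x).
\end{equation}
Both factors in each term are multiplicities, hence nonnegative. The term
with $y=z$ is $a_z$, and any other nonzero term has $z<_xy$.

If $z\not\le w$, the left side of \eqref{expansion} is zero, so $a_z=0$.
If $z\in M(x,w;W')$, every $y$ with $z<_xy$ satisfies $y\not\le w$, so
\eqref{expansion} reduces to $P_{z,w}(1)=a_z$. The theorem follows on
putting $z=x$ in \eqref{expansion} and discarding the terms with
$y\notin M(x,w;W')$. \qed

\end{document}
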